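\documentclass{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\W}{\mathfrak{W}}
\renewcommand{\setminus}{\smallsetminus}

\title[Switched Bebutov shifts on closed surfaces]{Nonwandering points of switched Bebutov shifts on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

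\begin{document}

\begin{abstract}
We prove a Poincar\'e-Bendixson theorem for switched Bebutov shifts with values in any closed surface. On the sphere, the projective plane and the Klein bottle, every nonwandering point lies on a periodic trajectory or on a trajectory which tends to the stationary set in both time directions. On other surfaces the remaining nonwandering points lie in the closures of finitely many injective recurrent trajectories, and we find the optimal bound on their number. This strengthens a theorem of J.~Bochi and I.D.~Morris and settles a question of theirs: a recurrent trajectory need not start at a periodic point, but on the three surfaces above it does so whenever it is recurrent in both time directions. A weighted form of the theorem shows that periodic asymptotic stability implies global uniform exponential stability for all continuous homogeneous switched systems in dimension three, with no assumption of Lyapunov stability.
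\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

The \emph{switched system} associated with continuous vector fields $\Psi_1,\ldots,\Psi_N$ is the equation
\begin{equation}\label{eq:switched}
\dot x(t)=\sum_{i=1}^N u_i(t)\Psi_i(x(t)),
\end{equation}
in which the \emph{switching law} $(u_1,\ldots,u_N)$ is any measurable function with values in the set of probability vectors. Solutions of \eqref{eq:switched} can branch, merge and cross, and in stability problems they are often confined to surfaces which are not smooth. Bochi and Morris \cite{BM} showed that part of Poincar\'e-Bendixson theory survives on the strength of three properties of the solution set: compactness, invariance under time shifts, and the possibility of changing from one solution to another where they meet. They called a set of curves with these properties a \emph{switched Bebutov shift}.

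Their main result, \cite[Theorem 2.4]{BM}, concerns a recurrent element $\phi$ of such a shift with values in $S^2$ or $\RP^2$. It provides a preperiodic element $\chi$ with $\chi(0)=\phi(0)$, which can be taken constant when $\phi$ is injective. They deduced that every $\omega$-limit set contains a periodic trajectory, and obtained stability criteria in dimension three. The periodic part of $\chi$ may be far from $\phi(0)$, and they raised the following problem.

\begin{question}[{\cite[\S2.5]{BM}}]\label{qu:BM}
Does a recurrent trajectory always start at a point of some periodic trajectory?
\end{question}

For flows much more is known. The classical theorem describes every point of a limit set on the sphere: it is periodic, or its orbit tends to the set of rest points in both time directions. Markley \cite{Ma69} showed that flows on the Klein bottle have no nontrivial recurrence. Maier \cite{Ma43} bounded the number of nontrivial recurrent orbit closures on an orientable surface by the genus, and the corresponding non-orientable bound is due to Aranson and Markley; see \cite{Ma70,ABZ}. Parts of the planar theory have been extended to semiflows \cite{Ci94}, differential inclusions \cite{Fi88} and axiomatic solution spaces on open domains \cite{Fi98}.

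In this article we obtain a pointwise description of this kind, with the optimal dependence on the surface, from the three axioms alone. It applies to all nonwandering points, not only to recurrent ones. The answer to Question~\ref{qu:BM} turns out to be negative, even for two smooth vector fields. The only obstruction is the classical one, namely that the point may lie on a connection between stationary points, and it disappears when the trajectory is also recurrent in backward time.

We also show that the largest growth rate of an additive weight is attained on a periodic trajectory. For planar control systems a result of this type is due to Artstein and Bright \cite{AB}, and Bright \cite{Br} gave a reduction to periodic optimisation in a topological setting on a class of compact surfaces. On the sphere our weighted theorem should be seen as the counterpart of their work for Bebutov shifts, and we borrow the idea of erasing loops and cancelling opposite passages. We know of no antecedent on the Klein bottle. The weighted theorem removes the hypotheses of Lyapunov stability and Lipschitz continuity from the stability criterion \cite[Theorem 3.6]{BM}.

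The results on Bebutov shifts are stated and proved in \S\ref{se:core} and applied in \S\ref{se:app}. The proofs do not use the Poincar\'e-Bendixson theorem of \cite{BM}.

\section{Poincar\'e-Bendixson theorems on closed surfaces}\label{se:core}

\subsection{Principal definitions and results}

Throughout, $M$ is a closed connected surface. Spaces of curves carry the topology of uniform convergence on compact sets, and $(\sigma^s\phi)(t)\coloneqq\phi(s+t)$. A \emph{piece} of a curve is its restriction to a compact interval of positive length, considered up to translation of time.

\begin{definition}[\cite{BM}]
A \emph{switched Bebutov shift} with values in $M$ is a compact set $\X\subseteq C([0,\infty),M)$ such that $\sigma^s\X\subseteq\X$ for all $s\ge0$ and the following holds: if $\phi_1,\phi_2\in\X$ agree at a time $s>0$, then the curve equal to $\phi_1$ on $[0,s]$ and to $\phi_2$ on $[s,\infty)$ belongs to $\X$.
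\end{definition}

This includes shifts with values in any compact subset of $M$. A \emph{complete trajectory} is a curve $\psi\colon\R\to M$ such that $(\sigma^s\psi)|_{[0,\infty)}\in\X$ for every $s\in\R$, and a \emph{segment} is a piece of a complete trajectory. We write $\omega(\phi)\subseteq M$ for the set of limit points of $\phi(t)$ as $t\to\infty$. A curve $\phi$ is \emph{recurrent} if $\sigma^t\phi$ accumulates at $\phi$ as $t\to\infty$. A complete trajectory is \emph{recurrent in both directions} if the same also holds as $t\to-\infty$.

\begin{definition}
A point is \emph{stationary} if the constant curve at that point belongs to $\X$; the closed set of such points is denoted by $S$. A point is \emph{periodic} if it lies on a periodic, possibly constant, element of $\X$. A \emph{connection} is a complete trajectory all of whose limit points as $t\to\pm\infty$ belong to $S$. A point $x$ is \emph{nonwandering} if there is a sequence of segments of duration at least $1$ whose initial and final points converge to $x$. A nonwandering point is \emph{exceptional} if it is not periodic and lies on no connection.
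\end{definition}

Let $g(M)$ be the genus of $M$ if $M$ is orientable, and let $g(M)\coloneqq\lfloor(h-1)/2\rfloor$ if $M$ is the connected sum of $h$ projective planes. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\X$ be a switched Bebutov shift with values in $M$. There is a family of at most $g(M)$ pairwise disjoint complete trajectories, each injective, recurrent in both directions and disjoint from $S$, such that every exceptional point lies in the closure of one of them. For every $M$ the bound $g(M)$ is optimal.
\end{theorem}

\begin{corollary}\label{co:three}
If $M$ is the sphere, the projective plane or the Klein bottle, then every nonwandering point is periodic or lies on a connection. This is false for every other closed surface.
\end{corollary}

For recurrent trajectories we can say more. Part (ii) below is the extension of \cite[Theorem 2.4]{BM} to the Klein bottle, since in the non-injective case one simply repeats a loop of $\phi$.

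\begin{theorem}\label{th:rec}
Suppose that $g(M)=0$, and let $\phi\in\X$ be recurrent.
\begin{enumerate}[(i)]
\item The point $\phi(0)$ lies on a periodic trajectory or a connection contained in $\omega(\phi)$.
\item If $\phi$ is injective then all its values are stationary.
\item If $\phi$ extends to a complete trajectory which is recurrent in both directions, then $\phi(0)$ is periodic. Moreover, either all values of $\phi$ are stationary, or every piece of $\phi$ is a piece of a periodic trajectory.
\end{enumerate}
\end{theorem}

By passing to the natural extension one sees that the hypothesis of (iii) holds for every element of a minimal set, and almost everywhere for every invariant probability measure. On the two surfaces treated in \cite{BM} we also recover the classical description of arbitrary limit sets.

\begin{theorem}\label{th:limit}
Let $M$ be $S^2$ or $\RP^2$. For every $\phi\in\X$, the set $\omega(\phi)$ is a union of periodic trajectories and connections. In particular, if it contains no stationary point then it is a union of periodic trajectories.
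\end{theorem}

To state our last theorem, consider pairs $w=(\phi,c)$ of continuous maps $\phi\colon[0,\infty)\to M$ and $c\colon[0,\infty)\to\R$ with $c(0)=0$, and put $\sigma^sw\coloneqq(\sigma^s\phi,\sigma^sc-c(s))$. A \emph{weighted shift} is a nonempty compact shift-invariant set $\W$ of such pairs which is closed under switching: if $\phi_1(s)=\phi_2(s)$ with $s>0$, then the pair $w$ which equals $w_1$ on $[0,s]$ and has $\sigma^sw=\sigma^sw_2$ belongs to $\W$. By subadditivity the \emph{growth rate} $\Lambda\coloneqq\lim_{t\to\infty}t^{-1}\max_{\W}c(t)$ exists.

\begin{theorem}\label{th:weight}
If $g(M)=0$, then every weighted shift with values in $M$ contains an element $w=(\phi,c)$ such that $\sigma^pw=w$ and $c(p)=\Lambda p$ for some $p>0$.
\end{theorem}

The next three remarks show that none of these statements can be extended in the obvious way.

\begin{remark}\label{re:Denjoy}
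The minimal set of a Denjoy flow lies in a torus with an open disc removed, and $M$ contains $g(M)$ disjoint copies of this surface. The orbits in $g(M)$ disjoint Denjoy minimal sets form a switched Bebutov shift with no periodic points, in which every point of these sets is exceptional. Thus the bound in Theorem~\ref{th:main} is optimal, and Corollary~\ref{co:three} and Theorems~\ref{th:rec} and~\ref{th:weight} fail whenever $g(M)>0$.
\end{remark}

\begin{remark}[The answer to Question~\ref{qu:BM}]
On the annulus $(\R/2\pi\Z)\times[0,1]$, with coordinates $(\theta,r)$, consider
\[\Psi_\pm(\theta,r)\coloneqq(r+1-\cos\theta,\ \pm b(\theta)),\]
where $b$ is smooth, supported in $[1,4]$ and equal to $3$ on $[2,3]$. The solutions of \eqref{eq:switched} which remain in the annulus form a switched Bebutov shift by \cite[Proposition 3.5]{BM}. The point $x\coloneqq(\frac12,0)$ is not periodic, because its only backward trajectory converges along the line $r=0$ to the rest point $(0,0)$.

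Let $r_j$ be the $2$-adic absolute value of $j$, so that $r_0=0$. Let $\phi$ start at $x$, move in a straight line from $(2,r_{j-1})$ to $(3,r_j)$ on its $j$th lap, and keep $r$ constant otherwise. This is admissible since $\dot\theta\le3$. We have $r_{2^m}\to0$ and $r_{2^m+j}=r_j$ for $0<j<2^m$, so the shifts of $\phi$ by $2^m$ laps converge to $\phi$. Hence $\phi$ is recurrent, although $\phi(0)$ is not periodic.
\end{remark}

\begin{remark}
Theorem~\ref{th:limit} fails on the Klein bottle, which we write as the quotient of $\R^2$ by $(r,\theta)\sim(r,\theta+1)\sim(r+1,-\theta)$. The solutions of
\[\dot r=\sin^2\pi r+\delta(t),\qquad\dot\theta=\cos\pi r,\]
with $\delta$ measurable and $0\le\delta(t)\le(1+t)^{-1}$, form a switched Bebutov shift without stationary points. Periodic trajectories have $\delta=0$ and so lie on the circle $r=0$. On the other hand, a solution with $\delta(t)=(1+t)^{-1}$ has $r\to\infty$, so its limit set meets the circle $r=\frac12$.
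\end{remark}

The proof of Theorem~\ref{th:main} has two halves. In \S\ref{ss:exc} we start from an exceptional point and study the fastest segments which nearly return to it. Since the homology of $M$ has finite rank, their limits produce a transitive set of trajectories through that point, in which a generic pair of trajectories is disjoint. In \S\ref{ss:handles} we use Moore's triod theorem to show that generic trajectories in such a set trace arcs, and that each such set uses up a handle of $M$. The intersection counts adapt the classical arguments of Maier and Markley, for which see \cite{ABZ}, to a setting without uniqueness or cross-sections. The theorems above are then proved in \S\ref{ss:proofs} and \S\ref{ss:weight}.

\subsection{Segments and boxes}\label{ss:boxes}

If two complete trajectories agree at time $0$, the switching axiom applied to their shifts shows that the past of one followed by the future of the other is a complete trajectory. Hence the family of segments is closed under restriction and concatenation. It is also equicontinuous and closed under uniform limits. These are the only properties of segments that we use, and they are preserved by reversing time and by lifting to a double cover. (For semiflows and for \eqref{eq:switched}, the pieces of all elements of $\X$ have these properties. In those cases Theorem~\ref{th:main} therefore also holds with this larger family of segments.)

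A \emph{forward} or \emph{backward trajectory} is a curve on a half-line all of whose pieces are segments. A \emph{loop} is a segment with equal endpoints. Repeating a loop gives a periodic trajectory, so $x$ is periodic if and only if there is a loop at $x$.

Let $\tau(x,y)\in[0,\infty]$ be the least duration of a segment from $x$ to $y$, with $\tau(x,x)\coloneqq0$. By compactness $\tau$ is lower semicontinuous. If $0<\tau(x,y)<\infty$, it is attained by a \emph{fastest} segment $P$. This satisfies $\tau(x,P(t))=t$, and in particular is injective.

\begin{lemma}\label{le:box}
Let $\psi$ be a complete trajectory with $\psi(0)\notin S$. There are $a>0$, local coordinates $(u,v)$ in which $\psi(at)=(t,0)$ for $|t|\le2$, and a rectangle $R=[-1,1]\times[-\varepsilon,\varepsilon]$, contained in any prescribed neighbourhood of $\psi(0)$, such that:
\begin{enumerate}[(a)]
\item segments contained in $R$ are injective and have bounded duration;
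\item along a segment contained in $R$, the coordinate $u$ never decreases by as much as $\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The segments contained in a small closed neighbourhood $N$ of $\psi(0)$ have bounded duration, since otherwise a limit would show that $\psi(0)\in S$. In particular $N$ contains no loop. Choose $a$ with $\psi([-2a,2a])\subset\Int N$. This set is an arc, so the Schoenflies theorem gives the coordinates, and (a) holds once $R\subseteq N$. If (b) failed for all $\varepsilon$, a limit would be a segment moving along the axis to a point at least $\frac12$ to the left of its start. Together with a piece of $\psi$ it would form a loop in $N$.
\end{proof}

We call $R$ a \emph{box along} $\psi$. A \emph{crossing} is a segment which joins the two vertical sides, avoids the corners, and is otherwise contained in $\Int R$. By (b) it runs from left to right. Every segment close enough to $\psi|_{[-2a,2a]}$ has a crossing containing time $0$, and by uniform continuity a segment has only finitely many crossings. Disjoint crossings are ordered from bottom to top, and two of them bound a \emph{strip} in $R$.

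\begin{lemma}\label{le:transversal}
Let $W$ be the strip between disjoint crossings $\gamma,\gamma'$. The segments below are assumed to have no endpoint in $\Int R$.
\begin{enumerate}[(i)]
\item If finitely many segments avoid $\gamma\cup\gamma'$ and have no crossing in $W$, then some arc in $W$ joins $\gamma$ to $\gamma'$ and avoids them.
\item Suppose that $\gamma,\gamma'$ are crossings of a segment $P$ which visits each point of $R$ at most once. Then some arc $\Sigma\subset W$ from $\gamma$ to $\gamma'$ meets each crossing of $P$ in $W$ once, and meets $P$ nowhere else.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the segments enter $\Int W$ only in excursions which begin and end on the same vertical side. By (b) these avoid the line $u=0$, and this line contains the required arc. For (ii), do the same in each strip between adjacent crossings of $P$. The excursions and the vertical sides form a compact set which meets the top and bottom of that strip only at the corners. We may therefore move the ends of the arc to prescribed interior points of the top and bottom, and join the resulting arcs.
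\end{proof}

We call $\Sigma$ a \emph{transversal}. After prolonging it slightly, $P$ passes through it from left to right at every intersection. If $P$ traces an arc then $P\cup\Sigma$ is a finite graph, which we may treat as polygonal when computing intersection numbers.

The next lemma replaces the usual trapping argument.

\begin{lemma}\label{le:escape}
Let $D\subset M$ be a closed disc and let $\mathcal P$ be a family of injective segments with both endpoints in $D$. There is a finite subfamily $\mathcal P_0$ with the following property. Let $\xi$ be a forward trajectory whose closure avoids $D$, and suppose that each piece of $\xi$ is a uniform limit of pieces of members of $\mathcal P$, these pieces being disjoint from all members of $\mathcal P_0$. Then $\omega(\xi)\subseteq S$.
\end{lemma}

\begin{proof}
By lifting to the orientation cover we may assume that $M$ is oriented, at the cost of letting $D$ be a union of two discs. Choose $\mathcal P_0$ so that its classes span the same subspace of $H_1(M,D;\Q)$ as those of $\mathcal P$.

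Suppose that $q\in\omega(\xi)\setminus S$. Some limit of shifts of $\xi$ is a complete trajectory $\psi$ with $\psi(0)=q$. Take a box $R$ along $\psi$ disjoint from $D$, and let $n$ be the total number of crossings by members of $\mathcal P_0$. Since $\xi$ follows $\psi|_{[-2a,2a]}$ arbitrarily closely infinitely often, some $P\in\mathcal P$ has a piece which avoids $D$ and the members of $\mathcal P_0$, and has at least $n+2$ crossings. Two of these, $\gamma$ and $\gamma'$, have no crossing of $\mathcal P_0$ between them.

Let $c\in H_1(M\setminus D;\Z)$ be the class obtained by following $P$ from one of them to the other and returning inside $R$. By Lemma~\ref{le:transversal}(i), $c$ has zero intersection number with each member of $\mathcal P_0$, and hence with $P$. On the other hand we may return along a transversal for $P$, which meets $P$ in $k\ge2$ points. Push the part of this closed curve which follows $P$ slightly to its left. It then meets $P$ in exactly $k-1$ points, all of the same sign. This is a contradiction.
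\end{proof}

\subsection{From exceptional points to transitive sets}\label{ss:exc}

For a forward or complete trajectory $\xi$, let $\Omega(\xi)$ be the compact invariant set of complete trajectories which are limits of $\sigma^t\xi$ as $t\to\infty$. A set $\Omega$ is \emph{transitive} if $\Omega=\Omega(\zeta)$ for some $\zeta\in\Omega$. Its \emph{carrier} is $C(\Omega)\coloneqq\{\psi(0):\psi\in\Omega\}=\omega(\zeta)$. By Baire's theorem, the shifts of a generic element of $\Omega$ accumulate on all of $\Omega$ both as $t\to\infty$ and as $t\to-\infty$. In particular transitivity is unaffected by reversing time.

Two transitive sets $\Omega,\Omega'$, possibly equal, are \emph{generically disjoint} if the pairs with disjoint images are residual in $\Omega\times\Omega'$. If this fails, then there are $n\geq1$ and nonempty open sets $U\subseteq\Omega$, $V\subseteq\Omega'$ such that
\begin{equation}\label{eq:robust}
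\psi([-n,n])\cap\psi'([-n,n])\ne\varnothing\qquad\text{for all }(\psi,\psi')\in U\times V,
\end{equation}
because for each $n$ this condition defines a closed set of pairs.

\begin{proposition}\label{pr:exc}
Every exceptional point lies in the carrier of a transitive set $\Omega$ which is generically disjoint from every transitive set, and whose generic element avoids $S$.
\end{proposition}

\begin{proof}
Let $x$ be exceptional. Since $x$ lies on no connection, after reversing time if necessary we may assume that
\begin{equation}\label{eq:noS}
\text{no forward trajectory $\xi$ with $\xi(0)=x$ has $\omega(\xi)\subseteq S$.}
\end{equation}

\emph{Step 1: fastest returns.} Take segments of duration at least $1$ whose endpoints tend to $x$. We may assume that their final pieces of duration $1$ converge to a segment $\eta\colon[-1,0]\to M$ with $\eta(0)=x$. As $x$ is not periodic, $\tau(x,\eta(-s))=\infty$ for $0<s<1$. Stop the segments a time $s$ before their ends and let $s$ tend to zero slowly. By lower semicontinuity we obtain points $x_m,y_m\to x$ with
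\[m\le\tau(x_m,y_m)<\infty,\qquad \tau(x,y_m)\ge m.\]
Pass to a subsequence along which $\tau(x,y_m)$ is always infinite or always finite, and in the latter case replace $x_m$ by $x$. Let $P_m$ be a fastest segment from $x_m$ to $y_m$. Then one of the following holds for all $m$ and $t$:
\[\text{(I)}\quad\tau(x,P_m(t))=\infty,\qquad\qquad\text{(II)}\quad\tau(x,P_m(t))=t.\]
We may assume that $P_m$ converges to a forward trajectory $\xi$ with $\xi(0)=x$. In both cases:
\begin{equation}\label{eq:late}
\parbox{0.8\textwidth}{for every $L$, each piece of an element of $\Omega(\xi)$ is a uniform limit of pieces of the $P_m$ on which $\tau(x,\cdot)>L$.}
\end{equation}

\emph{Step 2: recurrence.} We claim that $x\in\omega(\zeta)$ whenever $\zeta=\xi$, or $\zeta\in\Omega(\xi)$ and $\zeta(0)=x$. If not, choose a closed disc $D$ with $x\in\Int D$ which avoids the closure of $\zeta([T,\infty))$ for some $T\geq0$. Apply Lemma~\ref{le:escape} to those $P_m$ whose endpoints lie in $D$.

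In case (I) the members of $\mathcal P_0$ are disjoint from $\zeta([0,\infty))$, and therefore from all close approximations to a given piece of it. In case (II), increase $T$ beyond the durations of the members of $\mathcal P_0$. The pieces of $\zeta|_{[T,\infty)}$ are then limits of pieces of the $P_m$ on which $\tau(x,\cdot)\ge T$, and these avoid the members of $\mathcal P_0$. In both cases the lemma gives $\omega(\zeta)\subseteq S$, contrary to \eqref{eq:noS}. This proves the claim.

By the claim for $\xi$ and Zorn's lemma, there is a minimal set $\Omega$ among the compact invariant subsets of $\Omega(\xi)$ containing some $\zeta$ with $\zeta(0)=x$. By the claim for $\zeta$, the set $\Omega(\zeta)\subseteq\Omega$ is another such subset. So $\Omega=\Omega(\zeta)$ is transitive. By \eqref{eq:noS} the set $\zeta([0,\infty))$ avoids $S$. Hence for each $n$ the open set of $\psi\in\Omega$ for which $\psi([-n,n])$ avoids $S$ is dense, and a generic element of $\Omega$ avoids $S$.

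\emph{Step 3: generic disjointness.} Suppose that \eqref{eq:robust} holds for some transitive set $\Omega'=\Omega(\psi')$, where $\psi'\in\Omega'$. Choose $t_0>n$ with $\sigma^{t_0}\zeta\in U$, and choose $t_1$ and $t_2>t_1+2n$ with $\sigma^{t_1}\psi',\sigma^{t_2}\psi'\in V$. Put
\[T'\coloneqq t_0+n,\qquad K\coloneqq\psi'([t_2-n,t_2+n]).\]
Every element of $\Omega$ near $\zeta$ meets $K$ during $[0,T']$. Also $\zeta([0,T'])$ meets $\psi'$ before time $t_2-n$, so $\tau(x,\cdot)$ is bounded on $K$.

Take a box $R$ along $\zeta$. The point $\zeta(-2a)$ cannot be reached from $x$, so it lies in the interior of a closed disc $D$ disjoint from $K\cup\zeta([0,T'])$. Choose $T>T'+2a$ with $\zeta(T)\in\Int D$. The segment $\zeta|_{[-2a,T]}$ visits $x$ only at time $0$. We can therefore find a small coordinate disc $\Delta\subset\Int R\setminus D$ centred at $x$ such that every segment $B$ close enough to $\zeta|_{[-2a,T]}$ has these properties:
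\begin{itemize}
\item its endpoints lie in $D$, and its class in $H_1(M,D;\Z/2)$ is that of $\zeta|_{[-2a,T]}$;
\item it has a crossing $\gamma(B)$ through $B(0)\in\Delta$, and meets $\Delta$ only along $\gamma(B)$.
\end{itemize}
A point of $\Delta$ not on $B$ lies above or below $\gamma(B)$, and this is unaffected by small perturbations of $B$.

Let $s_j\to\infty$ satisfy $\sigma^{s_j}\zeta\to\zeta$, and put $A_j\coloneqq(\sigma^{s_j}\zeta)|_{[-2a,T]}$. Discarding finitely many terms, we may assume that all $A_j$ are in the interior of the set of segments just described and avoid $x$, and that $A_j([0,T'])$ meets $K$ and avoids $D$. After passing to a subsequence and possibly reflecting the box, $x$ lies below every $\gamma(A_j)$. Since $A_j(0)\to x$, we may also assume that $A_2(0)$ lies below $\gamma(A_1)$ and that $A_3(0)$ lies below $\gamma(A_2)$.

By \eqref{eq:late} there are segments $B_1$ and $B_3$, arbitrarily close to $A_1$ and $A_3$, which avoid $K$, $\zeta([0,T'])$ and $A_2$. Both $x$ and $A_2(0)$ lie below $\gamma(B_1)$. The crossing $\gamma(B_3)$ contains a point below $\gamma(A_2)$, so it lies entirely below $\gamma(A_2)$. It therefore separates $x$ from $A_2(0)$.

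Form a closed curve $c$ in $M\setminus D$ by following $\zeta$ from $x$ to $K$, moving within $K$ to a point of $A_2([0,T'])$, going back along $A_2$ to $A_2(0)$, and returning to $x$ inside $\Delta$. The segments $B_1$ and $B_3$ meet $c$ only in this last part. Modulo $2$ we obtain $c\cdot B_1=0$ and $c\cdot B_3=1$. This is impossible, since $B_1$ and $B_3$ are homologous relative to $D$.
\end{proof}

\subsection{From transitive sets to handles}\label{ss:handles}

We use three classical facts. A \emph{simple triod} is a space homeomorphic to the letter Y.
\begin{itemize}
\item If $Y$ is a Polish space without isolated points and $E\subset Y\times Y$ is meagre, then there is a set $F\subseteq Y$, meeting every nonempty open set uncountably, no two distinct elements of which form a pair in $E$ (Mycielski \cite{My}).
\item A family of pairwise disjoint simple triods in the plane, and hence in a surface, is countable (Moore \cite{Mo}).
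\item A Peano continuum containing no simple triod is a point, an arc or a Jordan curve (see \cite[8.40]{Na}).
\end{itemize}

In this subsection $\Omega_1,\ldots,\Omega_k$ are transitive sets such that $\Omega_i$ and $\Omega_j$ are generically disjoint for all $i,j$, including $i=j$. We write $C_i\coloneqq C(\Omega_i)$.

\begin{lemma}\label{le:generic}
There are uncountable sets $F_i\subseteq\Omega_i$, contained in any prescribed residual sets, whose members all have pairwise disjoint images and satisfy the following.
\begin{enumerate}[(i)]
\item The shifts of $\psi\in F_i$ accumulate on all of $\Omega_i$ in both time directions.
\item Each $\psi\in F_i$ takes each nonstationary value at most once.
\item If $s<t$ and $\psi(s),\psi(t)\notin S$, then $\psi([s,t])$ is an arc from $\psi(s)$ to $\psi(t)$, on which the nonstationary points lie in chronological order.
\end{enumerate}
\end{lemma}

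\begin{proof}
No $\Omega_i$ has an isolated point, since a trajectory meets itself. Apply Mycielski's theorem to the disjoint union of the $\Omega_i$. Include in $E$ the pairs whose images meet, and the pairs whose first member violates (i) or lies outside the prescribed set. By Moore's theorem we may then discard the countably many members whose images contain a simple triod.

If a piece of $\psi\in F_i$ traced a Jordan curve, every larger piece would trace the same curve. The image of $\psi$ would be all of $C_i$, which is impossible because $F_i$ has other members. So every piece of $\psi$ traces an arc or a point.

Suppose that $\psi(s)=\psi(t)=p\notin S$ with $s<t$. Some neighbourhood of $p$ contains no loop, so $\psi([s,t])$ is an arc. Choose a short subarc with one end at $p$. During $[s,t]$ the curve $\psi$ traverses it in both directions, and these two traversals concatenate to a loop near $p$. This proves (ii). In the situation of (iii), removing $\psi(s)$ or $\psi(t)$ from $\psi([s,t])$ leaves a connected set by (ii), so these are its endpoints. Applying the same observation to subintervals gives the assertion about order.
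\end{proof}

For the rest of this subsection homology has coefficients in $\Z/2$. Note that the self-intersection number $c\mapsto c\cdot c$ is then linear.

\begin{lemma}\label{le:handle}
Let $R$ be a box along an element of $\Omega_i$. There are $\psi\in F_i$ and classes $b_1,b_2\in H_1(M)$, carried by the union of $R$ and a piece of $\psi$, such that $b_1\cdot b_1=b_2\cdot b_2=0$ and $b_1\cdot b_2=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a densely ordered sequence of crossings.} Every member of $F_i$ crosses $R$ at arbitrarily late times, and all these crossings are pairwise disjoint. Suppose that one of them lies strictly between two others, $\gamma$ and $\gamma'$. At arbitrarily late times any given $\psi\in F_i$ visits the interior of the strip between $\gamma$ and $\gamma'$ at a point with $|u|<\frac12$. At late times it does not meet $\gamma\cup\gamma'$, so by Lemma~\ref{le:box} it enters the strip on the left and leaves on the right. Thus $\psi$ too crosses between $\gamma$ and $\gamma'$.

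Consequently, if two of the crossings made by $\psi$ at positive times have no other such crossing between them, then no member of $F_i$ crosses the strip which they bound. Strips of this kind belonging to different members have disjoint interiors. Since $F_i$ is uncountable, we can fix $\psi\in F_i$ whose crossings $\gamma_0,\gamma_1,\ldots$ at positive times, listed chronologically, are densely ordered by height.

For $m<n$ let $e(m,n)\in H_1(M)$ be the class obtained by following $\psi$ from $\gamma_m$ to $\gamma_n$ and returning inside $R$. These classes are additive under concatenation. Let $I$ be an interval for the height order, and let $(m,m')$ and $(n,n')$ be different pairs of successive visits of the sequence to $I$. Then
\begin{equation}\label{eq:reverse}
e(m,m')\cdot e(n,n')=1\iff(\gamma_m,\gamma_n)\text{ and }(\gamma_{m'},\gamma_{n'})\text{ are oppositely ordered}.
\end{equation}
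Indeed, by Lemma~\ref{le:generic} a piece of $\psi$ containing these crossings traces an arc. Take a transversal from the lowest of them to the highest, and thicken it to a thin rectangle which the arc traverses horizontally. The two return paths run from its right side to its left side, are disjoint, and do not otherwise meet it. Closing them with straight chords gives \eqref{eq:reverse}.

\emph{Step 2: a two-sided return.} There are $m<n$ such that $c\coloneqq e(m,n)$ has $c\cdot c=0$ and no $\gamma_l$ with $m<l<n$ lies between $\gamma_m$ and $\gamma_n$. If $(0,1)$ is not such a pair, let $\gamma_n$ be the first crossing between $\gamma_0$ and $\gamma_1$. Since $e(0,n)=e(0,1)+e(1,n)$, one of the pairs $(0,n)$ and $(1,n)$ will do.

Let $n_1<n_2<\cdots$ be the indices greater than $n$ at which the sequence visits the interval between $\gamma_m$ and $\gamma_n$. Put $p_s\coloneqq\gamma_{n_s}$ and $d_s\coloneqq e(n_s,n_{s+1})$. Applying \eqref{eq:reverse} to the closed interval gives $c\cdot d_s=1$ for all $s$.

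\emph{Step 3: conclusion.} Suppose that the lemma fails for $\psi$. Then $d_s\cdot d_s=1$ for all $s$. Each $d_s+d_1$ therefore has zero self-intersection, so $(d_s+d_1)\cdot(d_t+d_1)=0$, that is,
\[d_s\cdot d_t=1+d_s\cdot d_1+d_t\cdot d_1.\]
Give $p_s$ the colour $d_s\cdot d_1\in\Z/2$. By \eqref{eq:reverse}, the map $p_s\mapsto p_{s+1}$ reverses the order of two points of the same colour and preserves the order of two points of different colours. Hence no point lies between two points of the other colour, and one colour class lies entirely below the other.

A transition from the lower class to the upper and a transition from the upper to the lower would reverse the order of two points of different colours. So the colour is eventually constant, and both $(p_{2s})$ and $(p_{2s+1})$ are eventually monotone. But by density the sequence $(p_s)$ visits three disjoint intervals infinitely often. This contradiction proves the lemma.
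\end{proof}

\begin{proposition}\label{pr:count}
If $C_i\not\subseteq S\cup C_1\cup\cdots\cup C_{i-1}$ for every $i$, then $k\le g(M)$.
\end{proposition}

\begin{proof}
For $i=k,k-1,\ldots,1$ in turn we construct pairwise disjoint compact sets $H_i$. Each is the union of a box $R_i$ disjoint from $C_1\cup\cdots\cup C_{i-1}$ and a piece of a member of $F_i$.

Suppose that $H_j$ has been constructed for $j>i$. The members of $F_i$ avoid all these sets, and each passes through a point outside $S\cup C_1\cup\cdots\cup C_{i-1}$. At such a point take a box $R_i$ which avoids $C_1,\ldots,C_{i-1}$ and the sets $H_j$. Lemma~\ref{le:handle} then supplies $H_i$, together with a pair of classes carried by it.

The $k$ pairs are mutually orthogonal. They span a subspace of $H_1(M)$ of dimension $2k$ on which every class has zero self-intersection. If $M$ is orientable then $2k\le\dim H_1(M)=2g(M)$. Otherwise the subspace is proper, because $M$ contains a one-sided curve, and so $2k\le h-1$.
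\end{proof}

\subsection{Proofs of Theorems~\ref{th:main}, \ref{th:rec} and~\ref{th:limit}}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
As long as possible, choose an exceptional point outside $C_1\cup\cdots\cup C_{i-1}$, and let $\Omega_i$ be the corresponding set from Proposition~\ref{pr:exc}. Exceptional points are not stationary, so by Proposition~\ref{pr:count} this process stops after at most $g(M)$ steps. By Lemma~\ref{le:generic} we may choose pairwise disjoint trajectories $\psi_i\in F_i$ which avoid $S$. Each is injective, is recurrent in both directions, and has closure $C_i$. Optimality was shown in Remark~\ref{re:Denjoy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Taking a limit along recurrence times extends $\phi$ to a complete trajectory $\hat\phi$ with values in $\omega(\phi)$ and with $\hat\phi\in\Omega\coloneqq\Omega(\hat\phi)$. Thus $\phi(0)$ is nonwandering for the shift formed by the elements of $\X$ with values in $\omega(\phi)$, and (i) follows from Corollary~\ref{co:three}.

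Suppose that some value of $\phi$ is not stationary. By Proposition~\ref{pr:count} with $k=1$, the set $\Omega$ is not generically disjoint from itself, so \eqref{eq:robust} holds with $\Omega'=\Omega$. The forward orbit of $\hat\phi$ visits $U$ and $V$ at widely separated late times, so $\phi$ is not injective. This proves (ii).

In (iii), let $\hat\phi$ be the given extension. Its backward orbit accumulates at $\hat\phi$, and hence on all of $\Omega$. For any $T>0$, \eqref{eq:robust} now yields $s<0$ and $t>T$ with $\hat\phi(s)=\hat\phi(t)$. Repeating this loop gives a periodic trajectory which agrees with $\phi$ on $[0,T]$. If instead all values of $\phi$ are stationary, then $\phi(0)$ is trivially periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Pieces of $\phi$ need not be segments, so we use approximating families. For $T>0$, let $\mathcal S_T$ consist of the curves on compact intervals, with values in $\overline{\phi([T,\infty))}$, such that each piece of duration $\ell\le T$ equals $\chi|_{[T-\ell,T]}$ for some $\chi\in\X$. This family is equicontinuous and closed under restriction and limits. By shift-invariance and switching it is also closed under concatenation. It contains the pieces of $\phi|_{[T,\infty)}$ and decreases with $T$. The intersection $\mathcal S_\infty$ of these families consists of the segments contained in $\omega(\phi)$. By compactness, the conclusions of Lemma~\ref{le:box} for a given box hold for $\mathcal S_T$ when $T$ is large.

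Let $x\in\omega(\phi)$, and suppose that $\mathcal S_\infty$ has no loop at $x$. Then $x\notin S$. Choose $t_m\to\infty$ with $t_{m+1}>t_m+1$ such that $\sigma^{t_m}\phi$ converges to a complete trajectory $\eta$ with $\eta(0)=x$. For fixed $s\in(0,1)$, the durations of the fastest curves in $\mathcal S_{t_m}$ from $\phi(t_m)$ to $\phi(t_{m+1}-s)$ tend to infinity. Otherwise a limit, followed by $\eta|_{[-s,0]}$, would be a loop at $x$.

Letting $s\to0$ slowly, we obtain injective curves in $\mathcal S_{t_m}$ whose durations tend to infinity and whose endpoints lie in closed discs $D_m$ shrinking to $x$. For large $m$ they leave a fixed neighbourhood of $x$. Let $P_m$ be a piece which leaves this neighbourhood and meets $D_m$ only at its two endpoints. The durations of the $P_m$ still tend to infinity, as there is no loop at $x$. Along a subsequence, their initial and final parts converge to a forward and a backward trajectory at $x$, both contained in $\omega(\phi)$.

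Close $P_m$ inside $D_m$ to a Jordan curve. A Jordan curve in $S^2$ cannot pass through a transversal in the same direction at two adjacent points, and a Jordan curve in $\RP^2$ lifts to one or two Jordan curves in $S^2$. Hence any fixed box which avoids $x$ is crossed at most twice by $P_m$, for all large $m$.

Suppose that one of the two limit trajectories had a nonstationary limit point. Moving slightly along a limit of its shifts, we could assume that this point differs from $x$. A box at this point would then be crossed by $P_m$ arbitrarily often, which is impossible. So the two trajectories together form a connection through $x$ in $\omega(\phi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:weight}}\label{ss:weight}

Subtracting $\Lambda t$ from each $c(t)$, we assume that $\Lambda=0$. Complete trajectories and segments are defined as before. The \emph{weight} of a segment is the increment of $c$ along it, and weights add under concatenation. A segment of duration at most $T$ has weight at most $o(T)$. It suffices to find a loop of non-negative weight, since its weight must then be zero and it can be repeated. Suppose therefore that every loop has negative weight.

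\emph{Step 1: an optimal measure on injective curves.} Average along elements which maximise $c(T)$, let $T\to\infty$, take an ergodic component and pass to the natural extension. This gives an ergodic probability measure $\mu$ on complete trajectories for which $c(t)/t\to0$ almost surely.

Almost every $\phi$ is injective. If not, then for some $n,\delta>0$ a set of trajectories of positive measure contains a loop of weight at most $-\delta$ during $[0,n]$. By the ergodic theorem a typical trajectory contains at least $\kappa T$ such loops on disjoint subintervals of $[0,T]$, for some $\kappa>0$ and all large $T$. Erasing them leaves a segment of weight at least $c(T)+\kappa\delta T$, which is impossible.

If $M$ is non-orientable, lift to the orientation cover and take an ergodic lift of $\mu$. Loops in the cover project to loops of the same weight. From now on $M$ denotes the resulting sphere or torus. Let $\rho\in H_1(M;\R)$ be the asymptotic cycle of $\mu$: it is zero on the sphere, and on the torus it is the almost sure average velocity, as $t\to\pm\infty$, of a lift to $\R^2$.

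In the case of the torus, write the deck transformation as $\iota(y_1,y_2)=(y_1+\frac12,-y_2)$. A typical $\phi$ is disjoint from $\iota\circ\phi$, because its projection to the Klein bottle is injective. Two curves in the plane with linearly independent average velocities must meet, by a degree argument. So $\rho$ is parallel to $\iota_*\rho$ and lies on a coordinate axis. In all cases,
\begin{equation}\label{eq:discrete}
\{e\cdot\rho:e\in H_1(M;\Z)\}\quad\text{is a discrete subgroup of }\R.
\end{equation}

\emph{Step 2: inner and outer pieces.} Choose concentric closed coordinate discs $D\subset\Int D'$ such that almost every $\phi$ visits both $\Int D$ and $M\setminus D'$. A continuous real function has only countably many locally extreme values. By Fubini's theorem we may thus assume that, almost surely, neither radius is a locally extreme value of the radial coordinate along $\phi$. The traversals of the annulus between the two circles are then pairwise disjoint, and they are alternately outward and inward.

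The trajectories which begin an outward traversal at time $0$ form a cross-section for the shift flow. The measure $\mu$ induces on it a probability measure which is ergodic for the return map and has finite mean return time $\bar t$. Let $0=t_0<t_1<\cdots$ be the times at which the successive traversals meet $\Gamma\coloneqq\partial D$, and put $p_n\coloneqq\phi(t_n)$. We call $\phi|_{[t_{2k},t_{2k+1}]}$ an \emph{outer piece} and $\phi|_{[t_{2k+1},t_{2k+2}]}$ an \emph{inner piece}. Let $\alpha$ and $\beta$ be the distributions of $p_0$ and $p_1$. By injectivity and Poincar\'e recurrence they have no atoms.

An outer piece meets $D$ only at its ends. Let $e_k\in H_1(M;\Z)$ be the class of the $k$th outer piece closed by a chord of $D$. The averages of the $e_k$ converge to $\bar t\rho$. For distinct points of $\Gamma$ define
\[\lk(p,q;p',q')\coloneqq\mathbf 1_{(p,q)}(q')-\mathbf 1_{(p,q)}(p'),\]
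where $(p,q)$ is the positively oriented arc. With a suitable orientation of $M$, for $k\ne l$ we have
\begin{equation}\label{eq:link}
\lk(p_{2k},p_{2k+1};p_{2l},p_{2l+1})=e_k\cdot e_l,\qquad
\lk(p_{2k+1},p_{2k+2};p_{2l+1},p_{2l+2})=0.
\end{equation}
The first identity holds because the two closed curves can meet only on their chords. For the second, note that two inner pieces, extended by the adjoining traversals, are disjoint arcs across $D'$. Their ends on $\partial D'$ are unlinked, and the four traversals have the same cyclic order on both circles.

\emph{Step 3: $\alpha=\beta$.} Define a continuous function $f\colon\Gamma\to\R$, up to a constant, by $f(q)-f(p)=(\beta-\alpha)((p,q))$. Averaging \eqref{eq:link} over $l$ along a typical trajectory gives
\[f(p_{2k+1})-f(p_{2k})=\bar t\,e_k\cdot\rho,\qquad f(p_{2k+2})=f(p_{2k+1}).\]
By \eqref{eq:discrete}, all the numbers $f(p_n)$ lie in a closed discrete set. The points $p_n$ are dense in the support of $\alpha+\beta$, and $f$ is constant on each complementary arc. So all values of $f$ lie in that discrete set. Hence $f$ is constant and $\alpha=\beta$.

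\emph{Step 4: reversibility.} We claim that the distribution $\pi$ of $(p_0,p_1)$ is invariant under exchanging the coordinates. Say that $q\ne p$ is a \emph{partner of $p$ of class} $e\in H_1(M;\Z/2)$ if $(p,q,e)$ or $(q,p,e)$ belongs to the support of the distribution of $(p_0,p_1,e_0\bmod2)$. A typical orbit is dense in this support. So by \eqref{eq:link}, two chords joining points to partners of classes $e$ and $e'$, with four distinct endpoints, cross if and only if $e\cdot e'=1$.

Suppose that uncountably many points have two different partners. By the pigeonhole principle there are disjoint arcs $I,J,J'$, classes $e,e'$, and two points of $I$, each with a partner of class $e$ in $J$ and a partner of class $e'$ in $J'$. Join one of the two points to its partner in $J$ and the other to its partner in $J'$. For one of the two ways of doing this the chords cross, and for the other they do not, although the classes are the same. This is a contradiction.

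Thus, outside a countable set of first coordinates, $\pi$ and its transpose are carried by the graph of one function. Their first marginals are the same non-atomic measure, so they are equal. The same argument, with all classes zero, applies to the distribution of $(p_1,p_2)$.

\emph{Step 5: a loop of non-negative weight.} The weights of the inner and outer pieces are integrable, since $|c(t)|$ is bounded by a constant multiple of $1+|t|$. By the ergodic theorem their means sum to zero. Suppose that the outer pieces have non-negative mean weight; the other case is identical.

Let $m(p,q)$ be their conditional mean weight given the endpoints. For $\pi$-almost every $(p,q)$ there is a segment from $p$ to $q$ of weight at least $m(p,q)$. By Step~4 there is also one from $q$ to $p$ of weight at least $m(q,p)$, and
\[\int\big(m(p,q)+m(q,p)\big)\,d\pi=2\int m\,d\pi\ge0.\]
For some $(p,q)$ these two segments therefore form a loop of non-negative weight. This contradiction proves the theorem.\qed

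\section{Applications}\label{se:app}

\subsection{Semiflows on compact subsets of surfaces}

The case of subsets of $S^2$ and $\RP^2$ in the next result is \cite[Theorem 3.1]{BM}. For flows defined on the whole of $M$ it is the classical bound recalled in the introduction.

\begin{theorem}
For a continuous semiflow on a compact subset of $M$, the non-periodic recurrent orbits have at most $g(M)$ distinct closures.
\end{theorem}

\begin{proof}
The orbits form a switched Bebutov shift. Let $\phi_1,\ldots,\phi_k$ be non-periodic recurrent orbits with distinct closures $C_i$, ordered so that no $C_i$ is contained in an earlier one. By invariance $\phi_i(0)\notin S\cup C_1\cup\cdots\cup C_{i-1}$, and the sets $\Omega(\phi_i)$ are transitive. If \eqref{eq:robust} held for $\Omega(\phi_i)$ and $\Omega(\phi_j)$, we would have $\phi_i(s)=\phi_j(t)$ for some positive $s\ne t$. This gives $C_i=C_j$, so $i=j$, and then $\phi_i$ is preperiodic and recurrent, hence periodic. Proposition~\ref{pr:count} therefore applies.
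\end{proof}

\subsection{Stability of homogeneous switched systems in up to three dimensions}

The system \eqref{eq:switched} on $\R^d$ is \emph{periodically asymptotically stable} if every solution generated by a periodic switching law tends to zero. It is \emph{globally uniformly exponentially stable} if there are $C,\kappa>0$ such that all solutions satisfy $\|x(t)\|\le Ce^{-\kappa t}\|x(0)\|$. For $d\le3$, Bochi and Morris showed that the first property implies the second for linear systems, and for homogeneous systems which are Lipschitz and Lyapunov stable \cite[Theorems 3.6 and 3.9]{BM}. Neither additional hypothesis is needed.

\begin{theorem}
Let $d\le3$, and let $\Psi_1,\ldots,\Psi_N\colon\R^d\to\R^d$ be continuous and satisfy $\Psi_i(\lambda x)=\lambda\Psi_i(x)$ for $\lambda\ge0$. Put
\[\Lambda\coloneqq\lim_{t\to\infty}\frac1t\log\max_{\|x(0)\|=1}\|x(t)\|,\]
the maximum being over solutions of \eqref{eq:switched}. There are $p>0$ and a nonzero solution, generated by a $p$-periodic switching law, such that $x(t+p)=e^{\Lambda p}x(t)$ for all $t\ge0$. In particular, periodic asymptotic stability implies global uniform exponential stability.
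\end{theorem}

\begin{proof}
There is $K$ with $\|\Psi_i(x)\|\le K\|x\|$. Hence solutions with $\|x(0)\|=1$ exist for all time and satisfy $e^{-Kt}\le\|x(t)\|\le e^{Kt}$. They form a compact set, by the Arzel\`a-Ascoli theorem and weak-$*$ compactness of switching laws, exactly as in \cite[Proposition 3.5]{BM}. By homogeneity the pairs $(x/\|x\|,\log\|x\|)$ form a weighted shift with values in $S^{d-1}\subseteq S^2$ and growth rate $\Lambda$.

Theorem~\ref{th:weight} gives a solution with $x(t+p)=e^{\Lambda p}x(t)$. By homogeneity it is generated by the periodic repetition of its switching law on $[0,p]$. Periodic asymptotic stability therefore forces $\Lambda<0$, and this implies global uniform exponential stability by the definition of $\Lambda$.
\end{proof}

The last assertion fails for every $d\ge4$, already for linear systems, by the example of Morris described in \cite[\S1]{BM}.

\section{Generalisations and directions for future work}

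Among closed surfaces, the conclusion of Corollary~\ref{co:three} holds exactly for those which contain no Denjoy minimal set. We do not know an intrinsic description of the compact metric spaces in which it holds for every switched Bebutov shift.

\begin{question}
Which compact metric spaces have the property that, for every switched Bebutov shift with values in them, each nonwandering point is periodic or lies on a connection?
\end{question}

We have also left open the problem, posed in \cite[\S2.5]{BM}, of classifying minimal Bebutov shifts of injective curves on the sphere. Steps 2--4 of \S\ref{ss:weight} do not use switching, and they give one constraint on such shifts: for every ergodic measure, the endpoints of the outer pieces have a distribution which is invariant under reversal, and so do those of the inner pieces.

\end{document}
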